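\documentclass{elsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}

\begin{document}

\begin{frontmatter}
\title{A short proof of global stability for Mackey-Glass type
equations near the boundary of absolute stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a negative feedback nonlinearity with negative Schwarzian
derivative and $f'(0)=-1$. Liz, Trofimchuk and Trofimchuk proved that all
solutions of $x'(t)=-x(t)+\zeta f(x(t-h))$ tend to zero if $\zeta-1\geq 0$
and $h(\zeta-1)^{1/8}$ are small enough. We give an elementary proof based
on one explicit Lyapunov functional. It requires no information about
characteristic roots, fundamental solutions or bifurcations, and it replaces
the exponent $1/8$ by the optimal exponent $1/2$.
\end{abstract}
\end{frontmatter}

\section{Introduction and main results}
\label{sec.int}

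This note concerns the Mackey-Glass type equation
\begin{equation}
\label{eq}
x'(t)=-x(t)+\zeta f(x(t-h)), \qquad \zeta>0,\quad h\geq 0,
\end{equation}
with continuous initial data on $[-h,0]$. Throughout, $f\in C^3(\R,\R)$ is
subject to the hypotheses {\bf (H)} of \cite{source}:

{\bf (H1)} $f'(0)=-1$, and $xf(x)<0$ whenever $x\neq0$.

{\bf (H2)} $\inf f>-\infty$, and $f$ has either no critical point or a single
one, which is a local extremum.

{\bf (H3)} The Schwarzian derivative
$Sf=f'''/f'-\frac32(f''/f')^2$ is negative wherever $f'\neq0$.

We call Eq. (\ref{eq}) {\it globally stable} if its zero solution is Lyapunov
stable and attracts all solutions. The problem behind \cite{source} is the
conjecture that, under {\bf (H)}, local asymptotic stability implies global
stability. It goes back to Smith \cite{sm} in the case of Nicholson's
equation; see \cite{lr} for a discussion. The local question has a classical
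answer.

\begin{prop}[see \cite{hl}]
\label{local}
For $\zeta>1$, put $h_*(\zeta)=\arccos(-1/\zeta)/\sqrt{\zeta^2-1}$. The zero
solution of Eq. (\ref{eq}) is locally asymptotically stable if
$h<h_*(\zeta)$ and unstable if $h>h_*(\zeta)$.
\end{prop}

On the global side, set $\mu=1/\zeta$ and $\nu=e^{-h}/\zeta$. Gy\H{o}ri and
Trofimchuk \cite{gyt} showed that zero attracts all solutions if $\mu\geq1$,
or if $\mu<1$ and $\nu\geq(\mu-\mu^2)/(1+\mu^2)$. Liz, Tkachenko and
Trofimchuk \cite{ltt} obtained the further sufficient condition
$\nu>\ln[(1+\mu)/(1+\mu^2)]$. As $\zeta\to1^+$, both criteria admit only
delays of order $|\ln(\zeta-1)|$, whereas
$h_*(\zeta)\sim\pi/\sqrt{2(\zeta-1)}$. To describe this gap, define
$$
\Gamma(\mu)=\inf\{\nu\geq0:\ \mbox{(\ref{eq}) is globally stable for }
\zeta=1/\mu \mbox{ whenever } \mu e^{-h}>\nu\}.
$$
The main theorem of \cite{source} provides $\epsilon,K>0$, depending on $f$,
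such that all solutions tend to zero when
\begin{equation}
\label{old}
0\leq\zeta-1\leq\epsilon,\qquad 0\leq h<K(\zeta-1)^{-1/8},
\end{equation}
and concludes that $\Gamma'(1)=0$. (For $\zeta=1$ there is no restriction on
$h$.) We prove this theorem in the following stronger form.

\begin{thm}
\label{T1}
Assume {\bf (H)}. There is $\kappa=\kappa_f\in(0,1/2]$ such that
Eq. (\ref{eq}) is globally stable whenever
\begin{equation}
\label{new}
(\zeta-1)(1+h)^2<\kappa .
\end{equation}
In particular, with $\epsilon=\kappa/4$ and $K=\sqrt{\kappa}/2$, it is
globally stable under (\ref{old}), and this remains true with $-1/2$ in place
of $-1/8$. Moreover, $\Gamma$ is differentiable at $\mu=1$ and
$\Gamma'(1)=0$.
\end{thm}

\begin{rem}
The proof in \cite{source} rests on a contour integral estimate for the
fundamental solution of $x'(t)=-x(t)-x(t-h)$, uniform for large $h$. This is
combined with a bound on the attractor derived from the period-doubling
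bifurcation of $\zeta f$, and with the criterion of \cite{gyt} for the
remaining delays. We are not aware of another proof. None of these
ingredients is used below, and Proposition \ref{local} serves only to show
that the exponent $-1/2$ is optimal.
\end{rem}

We shall deduce Theorem \ref{T1} from the following statement, whose point is
that the map $f$ has a {\it convex} Lyapunov function.

\begin{thm}
\label{T2}
Assume {\bf (H)}. There exist a number $q>1$, a compact interval $I$ with $0$
in its interior, and a function $V\in C^2(I)$ with these properties.
\begin{enumerate}
\item[(a)] If $0<\zeta<q$, then $\zeta f(I)\subset I$. Furthermore, for any
$h\geq0$, every solution of Eq. (\ref{eq}) lies in $I$ for all large $t$, and
a solution with initial values in $I$ never leaves $I$.
\item[(b)] $V(0)=V'(0)=0$, and $V''(x)>0$, $V(f(x))\leq V(x)$ for all
$x\in I$.
\end{enumerate}
\end{thm}

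Several of our tools are known. The comparison of $f$ with a M\"obius map in
Lemma \ref{L1} is due to Liz, Pinto, Robledo, Tkachenko and Trofimchuk
\cite[Lemma 2.1, Corollary 2.2]{lprtt}; we reprove it from the classical
convexity of $|f'|^{-1/2}$ (see \cite{ms}). Enveloping by M\"obius
involutions is Cull's method for proving global stability of maps
\cite{cull}. Passing from invariant intervals of a map to those of a delay
equation is an idea of Ivanov and Sharkovsky \cite{is}, and the integral terms
of our functional are of the usual Lyapunov-Krasovskii kind (see \cite{hl}).
What we add is the use of a convex function invariant under the enveloping
involution, together with the estimate (\ref{sign}) below.

Section \ref{sec.map} contains the proof of Theorem \ref{T2}, and Section
\ref{sec.main} that of Theorem \ref{T1}. The constants and the sharpness of
the result are discussed in Section \ref{sec.rem}.

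\section{Proof of Theorem \ref{T2}}
\label{sec.map}

Put $b=f''(0)/2$ and, on the interval $J=\{x\in\R:1+bx>0\}$, define
$$
r(x)=\frac{-x}{1+bx},\qquad V(x)=\frac{x^2}{1+bx}.
$$

\begin{lem}
\label{L1}
Assume {\bf (H)}, except possibly for the condition $\inf f>-\infty$. Then
$f(x)$ lies between $0$ and $r(x)$ for every $x\in J$. If $b>0$, then
$\inf f>-1/b$.
\end{lem}
\begin{pf}
By {\bf (H1)} and {\bf (H2)}, the set $U=\{x:f'(x)<0\}$ is an interval
containing $0$. On $U$, the function $w=(-f')^{-1/2}$ satisfies
$$
w(0)=1,\qquad w'(0)=b,\qquad w''=-\frac12\,w\,Sf>0 .
$$
Hence $w(x)>1+bx$ on $U\setminus\{0\}$, so that
$f'(x)>-(1+bx)^{-2}=r'(x)$ for all nonzero $x\in U\cap J$. The inequality
$f'>r'$ is obvious on $J\setminus U$. Thus $f-r$ is strictly increasing on
$J$. As it vanishes at $0$, the first assertion follows from {\bf (H1)}.

If $b>0$, then $f\geq r(1)>-1/b$ on $(-\infty,1]$, while
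$f>-1/b+(f-r)(1)$ on $[1,+\infty)$. Since $(f-r)(1)>0$, the second assertion
follows.
\end{pf}

\begin{pf}[{\bf Theorem \ref{T2}}]
We may assume that $b\geq0$. Indeed, if $b<0$, the substitution $x\mapsto-x$
replaces $f(x)$ by $-f(-x)$ and $b$ by $-b$. The new nonlinearity is bounded
below by Lemma \ref{L1}, and so satisfies {\bf (H)}.

(a) Let $L=-\inf f\in(0,+\infty)$. By Lemma \ref{L1} we have $bL<1$, so we
can fix $q>1$ with $bqL<1$. Set
$$
R=\max_{[-qL,0]}f>0,\qquad I=[-qL,qR]\subset J .
$$
Then $f\geq-L$ on $\R$ and $f\leq R$ on $[-qL,+\infty)$. In particular,
$\zeta f(I)\subset I$ for $0<\zeta<q$. The formula
\begin{equation}
\label{voc}
x(t)=e^{-t}x(0)+\int_0^te^{s-t}\zeta f(x(s-h))\,ds
\end{equation}
gives first $\liminf_{t\to\infty}x(t)\geq-\zeta L>-qL$, and then
$\limsup_{t\to\infty}x(t)\leq\zeta R<qR$. It also represents $x(t)$ as a
weighted mean of $x(0)$ and the values $\zeta f(x(s-h))$, so the invariance of
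$I$ follows by the method of steps. (If $h=0$, then $|x(t)|$ is nonincreasing
by {\bf (H1)}.)

(b) Clearly $V(0)=V'(0)=0$ and $V''(x)=2(1+bx)^{-3}>0$ on $J$. The identity
$1+br(x)=(1+bx)^{-1}$ shows that $r(J)\subset J$ and $V(r(x))=V(x)$. By Lemma
\ref{L1} and convexity,
$$
V(f(x))\leq\max\{V(0),V(r(x))\}=V(x),\qquad x\in J .
$$
\end{pf}

\section{Proof of Theorem \ref{T1}}
\label{sec.main}

Take $q,I,V$ from Theorem \ref{T2}, and put
$$
m=\min_IV'',\qquad M=\max_IV'',\qquad
\kappa=\min\Big\{q-1,\frac{m}{2M}\Big\},\qquad \delta=\max\{\zeta-1,0\}.
$$
Assume (\ref{new}). Then $\zeta<q$ and $\gamma=m/2-M\delta(1+h)^2>0$. Let $x$
be a solution of Eq. (\ref{eq}). After a shift of time, we may suppose that
$x(t)\in I$ for all $t\geq-h$. Write
$$
y(t)=\zeta f(x(t-h))=x(t)+x'(t),
$$
and note that $y(t)$ and $y(t)/\zeta=f(x(t-h))$ both belong to $I$. We need
three inequalities, valid for $t>h$.

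First, Taylor's formula at the point $x(t)$ gives
\begin{equation}
\label{taylor}
\frac{d}{dt}V(x(t))=V'(x(t))x'(t)\leq V(y(t))-V(x(t))-\frac m2x'(t)^2 .
\end{equation}
Second, $V(y)\leq V(y/\zeta)+(1-1/\zeta)yV'(y)$ by convexity. Here
$0\leq yV'(y)\leq My^2$ and $1-1/\zeta\leq\delta$, so Theorem \ref{T2}(b)
yields
\begin{equation}
\label{loss}
V(y(t))\leq V(x(t-h))+M\delta\,y(t)^2 .
\end{equation}
Third, $y(t)x(t-h)\leq0$ by {\bf (H1)}. Together with the Cauchy-Schwarz
inequality, this gives
\begin{eqnarray}
y(t)^2+x(t-h)^2&\leq&\big(y(t)-x(t-h)\big)^2
=\Big(x'(t)+\int_{t-h}^tx'(s)\,ds\Big)^2\nonumber\\
&\leq&(1+h)Q(t),\label{sign}
\end{eqnarray}
where $Q(t)=x'(t)^2+\int_{t-h}^tx'(s)^2ds$.

Now consider, for $t\geq h$, the nonnegative functional
$$
W(t)=V(x(t))+\int_{t-h}^tV(x(s))\,ds
+M\delta(1+h)\int_{t-h}^t(s-t+h)\,x'(s)^2ds .
$$
The derivative of the last integral is $(1+h)x'(t)^2-Q(t)$. Therefore
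(\ref{taylor})--(\ref{sign}) imply
$$
W'(t)\leq-\frac m2x'(t)^2+M\delta\,y(t)^2
+M\delta(1+h)\big[(1+h)x'(t)^2-Q(t)\big]\leq-\gamma\,x'(t)^2 .
$$
Hence $x'\in L^2(0,+\infty)$. Then $Q$ is integrable on $(h,+\infty)$, and
(\ref{sign}) shows that $x\in L^2(0,+\infty)$. Thus $x^2$ and $(x^2)'=2xx'$
are both integrable, and so $x(t)\to0$ as $t\to+\infty$.

The same functional gives Lyapunov stability. If the initial function has
small supremum norm $\eta$, then $x$ stays in $I$ and no shift of time is
needed. By (\ref{voc}) and (\ref{eq}), $x$ and $x'$ are $O(\eta)$ on $[0,h]$,
and for $t\geq h$ we have
$\frac m2x(t)^2\leq V(x(t))\leq W(h)=O(\eta^2)$. This proves global stability
under (\ref{new}), a condition that holds for all $h$ if $\zeta\leq1$.

Finally, let $\epsilon=\kappa/4$ and $K=\sqrt\kappa/2$. If
$0<\zeta-1\leq\epsilon$ and $h<K(\zeta-1)^{-1/2}$, then
$(1+h)\sqrt{\zeta-1}<\sqrt\epsilon+K=\sqrt\kappa$, which is (\ref{new}).
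Since $\epsilon<1$, this range contains (\ref{old}) for $\zeta>1$. In terms of
$\Gamma$, we have shown that $\Gamma(\mu)=0$ for $\mu\geq1$ and that
$$
0\leq\Gamma(\mu)\leq\mu\exp\Big(-K\sqrt{\frac{\mu}{1-\mu}}\,\Big),
\qquad \frac1{1+\epsilon}\leq\mu<1 .
$$
The right-hand side is $o(1-\mu)$ as $\mu\to1^-$, so $\Gamma'(1)=0$. \qed

\section{Remarks and discussion}
\label{sec.rem}

For $\zeta>1$, let $h_c(\zeta)$ be the supremum of those $H$ for which
Eq. (\ref{eq}) is globally stable whenever $0\leq h<H$. Theorem \ref{T1} and
Proposition \ref{local} give
$$
\sqrt{\frac{\kappa}{\zeta-1}}-1\leq h_c(\zeta)\leq h_*(\zeta)
\sim\frac{\pi}{\sqrt{2(\zeta-1)}},\qquad \zeta\to1^+ .
$$
So $h_c(\zeta)$ has exact order $(\zeta-1)^{-1/2}$. This is the order
predicted in \cite[Section 4]{source} on the basis of the conjecture, where it
is also observed that the method of that paper cannot go beyond the exponent
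$-1/6$.

The same section of \cite{source} asks for explicit constants. In the notation
of Section \ref{sec.map}, after the reduction to $b\geq0$, our proof gives
$$
\kappa=\min\Big\{q-1,\ \frac12\Big(\frac{1-bqL}{1+bqR}\Big)^3\Big\}
$$
for any $q>1$ with $bqL<1$. If $f''(0)=0$, for instance if $f$ is odd, the
choice $q=2$ yields $\kappa=1/2$ independently of $f$. For the
Lasota-Wazewska nonlinearity $f(x)=e^{-x}-1$, we have $b=1/2$ and $L=1$, and
the choice $q=1.01$ yields $\kappa>0.009$.

When $f''(0)\neq0$, our constant still depends on $f$. The argument also does
not decide whether $h_c(\zeta)=h_*(\zeta)$ for $\zeta$ close to $1$.

\end{document}
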